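# Calibration Without Labels: Finite-Sample Confidence Sets for Cluster Labels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing conformal sets for general mixtures reach their nominal coverage of the latent cluster label only up to the error made in estimating the label posterior. We show that this error term can be avoided. Suppose the features form three blocks that are independent within each cluster, with no restriction on their dimension or distribution. We calibrate any black-box score from $n$ unlabeled points so that the true label is covered with probability at least $1-\alpha$, for every $n$ and without assuming identifiability. If the clusters can be told apart better than by chance within each block, the coverage is also at most $1-\alpha+O(\log n/n)$, uniformly in the dimension. Up to a logarithm, this is what conformal prediction achieves with observed labels. The guarantee holds cluster by cluster and tolerates approximate independence. Our bound on set size is minimax optimal up to logarithms, and two blocks do not suffice. For general weakly closed mixture models, we determine the smallest expected size that a finite-sample valid procedure can have, and attain it asymptotically at every distribution. It equals the oracle size whenever the mixture is identified.

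## 1 Introduction

Cluster labels are often treated as data in later stages of an analysis, so it matters which of them can be trusted. Hur, Nath and Allen (2026) turned this question into an inference problem. Given unlabeled observations, they ask for a set that contains the latent label of a new point with probability $1-\alpha$, up to a renaming of the clusters. Their aim is a finite-sample guarantee that works with any clustering algorithm and depends as little as possible on the distribution.

Their method applies split conformal prediction (Vovk et al., 2005) to labels drawn from a fitted soft clustering. Its coverage bound loses two terms, one for estimating the label posterior and one for the stability of the algorithm. They verify that both vanish asymptotically in regular parametric mixtures. Nath, Hur and Allen (2026) remove the stability term by weighting. They identify the remaining requirement, consistent estimation of the posterior, as intrinsic to the problem.

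Other work relies on different side information. Leclerc and Seiler (2026) treat two clusters, assuming that the algorithm's labels are symmetric flips of the true ones and that a fitted classifier orders the classes correctly. Conformal methods for noisy labels need favorable noise, a known noise model, or some clean labels (Einbinder et al., 2024; Sesia et al., 2025). Mazuelas (2025) calibrates on unlabeled points but uses labeled training data. Marandon et al. (2022) control a related error rate in parametric mixtures, up to remainder terms.

In this paper we obtain coverage with no remainder term, and without estimating the posterior. There are three main results.

1. **Calibration in any dimension** (Theorem 1). Consider mixtures in which three blocks of features, called views, are independent within each cluster. We calibrate an arbitrary score with exact finite-sample validity over this whole nonparametric model. When clusterings of the individual views have strength $\lambda$, the over-coverage is $O(\log n/(\lambda^6n))$. With observed labels it is at most $1/(n+1)$ (Lei et al., 2018). The theorem also gives cluster-conditional coverage and allows hard clustering, two directions left open by Hur et al.
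2. **Optimality** (Theorem 2). Our bound on set size cannot be improved beyond logarithms in the sample size, the view strength, or the departure from independence. With two views, a constant loss is unavoidable.
3. **General mixtures** (Theorem 3). For every weakly closed model, one finite-sample valid procedure has asymptotically minimal size at every distribution. It reaches the oracle size under identifiability alone. Even for log-concave clusters, which are not identified, the loss can be negligible (Proposition 1).

That three views identify a latent class model is classical (Kruskal, 1977; Hall and Zhou, 2003; Allman et al., 2009), and the fact has long been used to assess raters without ground truth (Dawid and Skene, 1979). Two papers are closest to our construction. Bonhomme et al. (2016) estimate functionals of the components by reweighting one measurement with functions of the others, and derive asymptotic theory. Steinhardt and Liang (2016) estimate the risk of a classifier at a dimension-free root-$n$ rate, for losses that are sums or sums of products across views. We take the reweighting idea from this literature. Those error bounds depend on conditioning that the analyst does not know, so they do not give valid sets at a given sample size. We add an observable certificate for the weights, a second-order accurate formula for arbitrary losses, and an inversion step that preserves this accuracy.

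Section 2 describes the method, Section 3 states the guarantees, and Section 4 gives examples. Section 5 discusses limitations. Proofs are in the Supplementary Material.

## 2 Confidence Sets for Cluster Labels

**Notation.** Write $[K]=\{1,\dots,K\}$, $\mathcal S_K$ for its permutations, and $\Delta_K$ for the probability simplex. For an array, $\|\cdot\|_1$ is the sum of the absolute entries. For a matrix, $\|H\|$ is the largest $\ell_1$ norm of a column. For a signed measure, $\|\mu\|$ is the total mass of $|\mu|$, and $\langle h,\mu\rangle=\int h\,d\mu$. For a random variable, $\|\cdot\|_q$ is the $L^q$ norm.

### 2.1 Problem Formulation

Let $(X_i,Y_i)$, $i\le n+1$, be i.i.d. from a law $P$ on $\mathcal X\times[K]$, with $K\ge2$ known. The labels are never observed, and $X_1,\dots,X_n$ form the calibration sample. Anything fitted on a separate training sample is treated as fixed.

A *rule* is a measurable map $c:\mathcal X\times[K]\to[0,1]$. At $x$ it reports the set $\{k:U<c(x,k)\}$, where $U$ is uniform on $[0,1]$ and drawn afresh for each query. Its coverage and size are
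$$
\operatorname{cov}_P(c)=\max_{\sigma\in\mathcal S_K}\mathbb E_P\,c(X,\sigma(Y)),\qquad 
\operatorname{size}_P(c)=\mathbb E_P\sum_k c(X,k).
$$
A procedure maps the calibration sample, and possibly external randomness, to a rule $\hat c$ with reported set $\hat{\mathcal C}$. It is *valid* on a model $\mathcal P$ if
$$
\mathbb E\operatorname{cov}_P(\hat c)\ge1-\alpha\qquad\text{for every }P\in\mathcal P. \tag{1}
$$
For nonrandomized sets, (1) is exactly the target of Hur et al. (2026).

Some model is necessary. If $Y$ may be uniform and independent of $X$, then (1) forces expected size at least $(1-\alpha)K$ under every law of $X$.

**Definition 1.** Let $\mathcal X=\mathcal X_1\times\mathcal X_2\times\mathcal X_3$ be a product of arbitrary measurable spaces. The model $\mathcal P_3$ consists of all laws under which $X^1,X^2,X^3$ are independent given $Y$. The model $\mathcal P_3(\delta)$ consists of all laws within total variation distance $\delta$ of a member of $\mathcal P_3$.

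For a law in $\mathcal P_3$, write $\pi_k$ for the cluster weights and $P_k^j$ for the law of $X^j$ in cluster $k$. Dependence within a view is unrestricted. The spherical and diagonal Gaussian mixtures used by Hur et al. belong to $\mathcal P_3$ under any division of the coordinates into three blocks.

Our method takes two inputs from the training sample.

The first is a score $s:\mathcal X\times[K]\to[n]$, where small values mark plausible labels. It may combine the views in any way; a real-valued score is first rounded to $n$ levels. For $t\in[0,n]$, let
$$
c_t(x,k)=\min\{1,\max\{0,\,t-s(x,k)+1\}\}.
$$
This is the rule $1\{s\le t\}$ for integer $t$, interpolated linearly.

The second input is a hard or soft clustering $f_j:\mathcal X_j\to\Delta_L$ of each view, with $L\ge K$ groups. The three clusterings need not be aligned with one another. Let $M_j$ be the unknown $L\times K$ matrix with columns $\mathbb E[f_j(X^j)\mid Y=l]$.

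**Definition 2.** A law in $\mathcal P_3$ is *$(\lambda,\eta)$-informative* if $\min_k\pi_k\ge\eta$ and each $M_j$ has a left inverse $H_j$ with unit column sums and $\|H_j\|\le1/\lambda$.

Such an inverse exists for some $\lambda>0$ whenever $M_j$ has rank $K$. For $K=L=2$, one may take $\lambda=\frac12\min_j|M_j[1,1]-M_j[1,2]|$, so any clustering that beats chance qualifies. Definition 2 will be used only to bound set size. Validity does not require it, and the method does not know $\lambda$ or $\eta$.

### 2.2 Naive Approach: Estimating the Posterior

Bounds that involve the error in $P(Y=\cdot\mid X)$ cannot give nominal coverage uniformly on $\mathcal P_3$. Take two equally likely clusters and three binary features, each independently equal to the label with probability $0.8$. Add to the first view a symbol from an alphabet of $R$ pairs. The pair is uniform, and the label determines which member appears, through an unknown code.

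The true posterior now takes only the values $0$ and $1$. If the code is random and $R\gg n^2$, then with high probability no pair is seen twice, and the symbols reveal nothing. Every estimator of the posterior therefore has worst-case error bounded away from zero. Nevertheless, the binary features make this law $(0.3,0.5)$-informative for every $R$.

### 2.3 Recovering Coverage from Unlabeled Data

Let $P\in\mathcal P_3$ and $g^j=H_jf_j(X^j)\in\mathbb R^K$. Define
$$
T_k=\mathbb E[g_k^1g_k^2g_k^3],\qquad \mu_k^1(A)=\mathbb E[g_k^2g_k^3\,1\{X^1\in A\}],
$$
and define $\mu_k^2,\mu_k^3$ symmetrically. None of these quantities involves $Y$. If $H_jM_j=I$, then $T_k=\pi_k$ and $\mu_k^j=\pi_kP_k^j$. Hence, for every bounded $h$,
$$
\mathbb E\,h(X,Y)=\sum_k T_k^{-2}\,\big\langle h(\cdot,k),\ \mu_k^1\otimes\mu_k^2\otimes\mu_k^3\big\rangle. \tag{2}
$$
The right side evaluates $h$ at artificial points whose three views come from three different individuals.

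Two facts make (2) usable when $M_j$ is unknown. First, each view is weighted by *both* of the others. As with doubly robust estimators, an error $\varepsilon$ in the weights then changes (2) by only $O(\varepsilon^2)$. Second, $\varepsilon$ can be bounded from the data. If $\mathbb E[g^1\otimes g^2\otimes g^3]$ is nearly diagonal with positive diagonal, then all three matrices $H_jM_j$ are close to the same permutation matrix. This is an a posteriori form of the stability of tensor decompositions (Anandkumar et al., 2012; Bhaskara et al., 2014).

### 2.4 Our Approach: Certify, Bracket, Debias

Set
$$
n_1=\lfloor n/2\rfloor,\quad J=\lceil\log_2n\rceil,\quad N=\Big\lfloor\frac{n}{8(J+1)}\Big\rfloor,\quad q=\lceil3\log(Kn)\rceil,\quad r=\frac{L^{3/2}+\sqrt{2\log n}}{\sqrt{n_1}}+2\delta .
$$
Let $\hat S$ be the average of $f_1\otimes f_2\otimes f_3$ over the first $n_1$ points. From the remaining points, form batches $0,\dots,J$, each made of four disjoint groups of size $N$.

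A *candidate* consists of three $K\times L$ matrices $H_j$ with unit column sums and a positive vector $w\in\Delta_K$. With $D_w=\sum_kw_k\,e_k\otimes e_k\otimes e_k$, define
$$
B=\max_j\|H_j\|,\qquad \omega=\min_kw_k,\qquad 
\varepsilon=\frac{\|(H_1\otimes H_2\otimes H_3)\hat S-D_w\|_1+B^3r}{\omega}.
$$
The following observable quantities will bound the fluctuation and the bias:
$$
d=2B^3\sqrt{q/N},\quad d_0=2B^3\delta,\quad v=7Kd,\quad b=8K(\varepsilon^2+d_0),\quad \beta=b+6/n,\quad \Gamma=40v+10\beta .
$$
In batch $i$, compute the empirical versions $\hat T_k,\hat\mu_k^1,\hat\mu_k^2,\hat\mu_k^3$ from the four groups respectively. Linearizing $T_k^{-2}$ at $w_k$ in (2) gives
$$
\hat E_i(h)=\sum_k\hat E_{i,k}(h),\qquad 
\hat E_{i,k}(h)=\frac{3w_k-2\hat T_k}{w_k^3}\big\langle h(\cdot,k),\hat\mu_k^1\otimes\hat\mu_k^2\otimes\hat\mu_k^3\big\rangle .
$$
Finally, let $h_{t,\sigma}(x,k)=c_t(x,\sigma(k))-(1-\alpha)$.

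**Algorithm 1.** To *stop* means to return the full set $[K]$. Stop at once if $n<4/\alpha$ or $N=0$.

1. **Certify.** Choose a candidate for which $\varepsilon/\omega$ is at most twice its infimum. Stop unless $\varepsilon\le\omega/20$ and $d+d_0\le\omega/20$.
2. **Bracket.** Let $t_+$ be the smallest $t$ with $\max_\sigma\hat E_0(h_{t,\sigma})\ge\Gamma$, and let $\hat\sigma$ attain this maximum. Let $t_-$ be the largest $t<t_+$ with $\hat E_0(h_{t,\hat\sigma})\le-\Gamma$. Stop if either threshold does not exist.
3. **Debias.** Put $h^{(z)}=\frac{1-z}2h_{t_-,\hat\sigma}+\frac{1+z}2h_{t_+,\hat\sigma}$. Starting from $z_0=0$, compute
$$
z_i=z_{i-1}+\frac{\beta-\hat E_i(h^{(z_{i-1})})}{\Gamma},\qquad i=1,\dots,J .
$$
4. Let $\hat z$ be $z_J$ clipped to $[-1,1]$. **Return** $\hat c=\frac{1-\hat z}2c_{t_-}+\frac{1+\hat z}2c_{t_+}$.

Step 3 is a Robbins–Monro (1951) recursion; Gibbs and Candès (2021) use such feedback in online conformal prediction. Here it removes the bias caused by inverting a noisy coverage curve that need not be monotone.

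The *cluster-wise variant* keeps $\hat\sigma$ from Step 2. For each $k$, it repeats Steps 2–4 with $\sigma=\hat\sigma$ fixed and $\hat E_{i,k}$ in place of $\hat E_i$, and uses the result to decide on label $\hat\sigma(k)$. If the run for $k$ stops, that label is always included.

**Practicalities.** Step 1 is an optimization in $3KL+K$ variables, whatever the dimension of $X$. Validity holds for any choice of candidate, so an inexact optimizer can only cost efficiency. The other steps need $O(Kn^3)$ evaluations of the score.

## 3 Theoretical Guarantees

### 3.1 Coverage Bound

**Theorem 1.** *Fix $n\ge2$, $\alpha\in(0,1)$, $\delta\ge0$, and any inputs $s,f_1,f_2,f_3$.*

*(a) Algorithm 1 is valid on $\mathcal P_3(\delta)$. More precisely, for each $P\in\mathcal P_3(\delta)$ there is a permutation $\tilde\sigma$, depending only on $P$ and the calibration sample, such that*
$$
\mathbb P\big(\tilde\sigma(Y_{n+1})\in\hat{\mathcal C}(X_{n+1})\big)\ge1-\alpha .
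$$

*(b) There is a constant $C=C(K,L,\eta)$ with the following property. Suppose $P$ is within total variation distance $\delta$ of a $(\lambda,\eta)$-informative law, and*
$$
e_n:=\frac{C}{\lambda^3}\Big(\frac{\log n}{\sqrt n}+\delta\Big)<\min\{\alpha,1-\alpha\}.
$$
*Then*
$$
1-\alpha\ \le\ \mathbb P\big(\tilde\sigma(Y_{n+1})\in\hat{\mathcal C}(X_{n+1})\big)\ \le\ 1-\alpha+C\Big(\frac{\log n}{\lambda^6n}+\frac{\delta}{\lambda^3}\Big). \tag{3}
$$
*With probability at least $1-2/n$, we have $c_{t_-}\le\hat c\le c_{t_+}$, and both of these rules have coverage within $e_n$ of $1-\alpha$. In particular, if $t^*$ is the largest $t$ with $\operatorname{cov}_P(c_t)\le1-\alpha+e_n$, then*
$$
\mathbb E\operatorname{size}_P(\hat c)\le\operatorname{size}_P(c_{t^*})+2K/n. \tag{4}
$$
*If only one permutation gives $c_{t^*}$ coverage at least $1-\alpha-e_n$, then (3) also holds for $\mathbb E\operatorname{cov}_P(\hat c)$.*

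*(c) For the cluster-wise variant, the inequalities in (a) and (3) hold, under their respective hypotheses, conditionally on $Y_{n+1}=l$. This is true for every nonempty cluster $l$, with one common permutation $\tilde\sigma$.*

Part (a) includes mixtures with identical clusters, empty clusters and useless views. In part (b), no constant depends on the feature space, the score or the cluster distributions. Thus a calibration sample of size $\lambda^{-6}$, up to logarithms, suffices in any dimension.

### 3.2 Optimality

**Theorem 2.** *Let $K=L=2$ and $\alpha\in(0,1/2)$. There is $c_0=c_0(\alpha)>0$ such that, for every $\lambda\in(0,c_0]$, some $(\lambda,\alpha)$-informative law $P_0$ with binary views has the following properties. The rule that always reports $\{1\}$ has coverage $1-\alpha$ and size $1$. However, for all $n\ge2$ and $\delta\ge0$, every procedure valid on $\mathcal P_3(\delta)$ satisfies*
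$$
\mathbb E\operatorname{size}_{P_0}(\hat c)\ge1+c_0\min\Big\{1,\ \frac1{\lambda^3}\Big(\frac1{\sqrt{n\log n}}+\delta\Big)\Big\}.
$$
*If the third view is deleted, every procedure valid for all two-view mixtures has expected size at least $1+c_0$ at $P_0$, for every $n$.*

At $P_0$, with the score $s(x,k)=k$, the bound (4) is at most $1+e_n/\alpha+4/n$. It therefore matches Theorem 2 up to a factor of order $\log^{3/2}n$. The lower bound applies to all procedures, whether or not they threshold a score.

### 3.3 Asymptotically Smallest Sets in General Models

We now drop the view structure. Let $\mathcal X=\mathbb R^p$, and let $\mathcal P$ be any model that is closed under weak convergence. Define
$$
V_\alpha(P)=\inf\big\{\mathbb E\operatorname{size}_P(c):\ \mathbb E\operatorname{cov}_Q(c)\ge1-\alpha\ \text{ for all }Q\in\mathcal P\text{ with }Q_X=P_X\big\},
$$
where $c$ ranges over random rules. An oracle who knows $P$ attains
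$$
O_\alpha(P)=\inf\{\operatorname{size}_P(c):\mathbb E_Pc(X,Y)\ge1-\alpha\}
$$
by thresholding the true posterior (Sadinle et al., 2019). Call $P$ *identified* if every $Q\in\mathcal P$ with $Q_X=P_X$ is a relabeling of $P$.

**Theorem 3.** *Every procedure valid on $\mathcal P$ has $\mathbb E\operatorname{size}_P(\hat c)\ge V_\alpha(P)$ for all $n$ and all $P\in\mathcal P$. There is one procedure, valid on $\mathcal P$ for every $n$, such that*
$$
\lim_{n\to\infty}\mathbb E\operatorname{size}_P(\hat c)=V_\alpha(P)\qquad\text{for every }P\in\mathcal P .
$$
*If $P$ is identified, then $V_\alpha(P)=O_\alpha(P)$.*

Hur et al. conjectured that the conditions behind their asymptotic coverage extend beyond parametric mixtures. Theorem 3 reaches the goal of that conjecture by a different procedure, with finite-sample validity and no smoothness or stability condition. The procedure guards against the worst case over a confidence set, following Berger and Boos (1994). Unlike Theorem 1, it comes with no rate.

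## 4 Examples

If a family $\mathcal Q$ of laws on $\mathbb R^p$ is weakly closed, so is the model in which every nonempty cluster has its law in $\mathcal Q$.

**Gaussian clusters.** Let $\mathcal Q$ contain all Gaussian laws, including degenerate ones. A mixture of $K$ distinct nondegenerate Gaussians with positive weights is identified (Yakowitz and Spragins, 1968). Theorem 3 therefore gives sets of asymptotically oracle size there, while remaining valid at every singular configuration. The covariances are unrestricted.

**Three-view clusters.** Product laws form a weakly closed family. The mixture is identified when the weights are positive and the cluster laws are linearly independent in each view (Allman et al., 2009). The oracle size is then attainable without any smoothness.

**Log-concave clusters.** Log-concave laws form a weakly closed family that is preserved by linear maps (Borell, 1974). Here even a Gaussian mixture is not identified, because a small smooth bump can be moved from one cluster to another. For separated clusters this ambiguity costs very little.

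**Proposition 1.** *Let $\mathcal P$ be the model with two log-concave clusters in $\mathbb R^p$. Let $P$ have equally weighted clusters $N(\pm\mu,\Sigma)$, and put $a=(\mu^\top\Sigma^{-1}\mu)^{1/2}$. There is an absolute constant $C$ such that, for $a\ge4$,*
$$
V_\alpha(P)\le1\qquad\text{whenever}\qquad\alpha\ge\Big(1+\frac{C\log a}{a}\Big)\Phi(-a).
$$

The oracle needs $\alpha\ge\Phi(-a)$ to have size at most one. So log-concavity alone certifies the Gaussian Bayes error up to a factor tending to one.

## 5 Discussion

Calibrating a score requires only the distribution of that score at the true label. Three views make this distribution accessible at a dimension-free rate, even when the posterior cannot be learned. In general closed models, the only asymptotic cost of not observing labels is the one caused by non-identifiability.

Several limitations remain. The number of clusters is assumed known. The tolerance $\delta$ must be supplied by the analyst, and by Theorem 2 it must be small relative to $\lambda^3$. The numerical constants in Algorithm 1 were chosen to keep the proofs short. They make the algorithm return the full set unless $n$ is very large, and we report no experiments. The procedure of Theorem 3 is not computationally practical. Sharpening the constants, and finding rates for single-view models such as log-concave mixtures, are natural next steps.

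# Supplementary Material

## A Proofs

### A.1 Proof of Theorem 1

Fix $P^\circ\in\mathcal P_3$ within distance $\delta$ of $P$; in part (b), take it to be the informative law. The symbols $\pi_k,P_k^j,M_j$ refer to $P^\circ$. Let $S^\circ=\mathbb E_{P^\circ}[f_1\otimes f_2\otimes f_3]$. For any candidate, the matrices $A_j=H_jM_j$ have unit column sums, and
$$
T:=(H_1\otimes H_2\otimes H_3)S^\circ=\sum_l\pi_l\,A_1e_l\otimes A_2e_l\otimes A_3e_l .
$$
Note that $B\ge1$, $|g_k^j|\le B$, and $\omega\le1/K\le1/2$.

**Lemma 1.** *If $\|T-D_w\|_1\le\varepsilon\omega$ and $\varepsilon\le\omega/20$, there is $\rho\in\mathcal S_K$ such that, for all $j$ and $l$, every entry of $A_je_l-e_{\rho(l)}$ has absolute value at most $1.1\varepsilon$.*

*Proof.* Summing $T$ over its third index gives $A_1\operatorname{diag}(\pi)A_2^\top$. This matrix differs from $\operatorname{diag}(w)$ by less than $\omega$ in $\|\cdot\|_1$, so it is invertible. Hence $\operatorname{diag}(\pi)A_2^\top$ is invertible.

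Fix $l$ and choose $y\in\mathbb R^K$ with $\operatorname{diag}(\pi)A_2^\top y=e_l$. Contracting the second index of $T$ with $y$ gives
$$
G:=(A_1e_l)(A_3e_l)^\top=\operatorname{diag}(w_1y_1,\dots,w_Ky_K)+E,\qquad \|E\|_1\le\varepsilon\omega\|y\|_\infty\le\varepsilon m,
$$
where $m=\max_i|w_iy_i|>0$. Let $k$ attain this maximum, so that $|G_{kk}|\ge(1-\varepsilon)m$. Since $G$ has rank one, $G_{ii}G_{kk}=E_{ik}E_{ki}$ for $i\ne k$. Therefore
$$
\sum_{i\ne k}|G_{ii}|\le\frac{(\varepsilon m)^2}{4(1-\varepsilon)m}.
$$
As $\varepsilon\le1/40$, the entries of $G$ other than $G_{kk}$ have total absolute value $\tau\le1.01\varepsilon m$. The entries of $G$ sum to one, so $(1-\varepsilon)m\le1+\tau$. This gives $m\le1.06$ and $\tau\le1.1\varepsilon$.

The row sums of $G$ form $A_1e_l$ and its column sums form $A_3e_l$. Both vectors are therefore entrywise within $1.1\varepsilon$ of $e_k$. Exchanging views 2 and 3 gives the same statement for $A_1e_l$ and $A_2e_l$. The index is the same, because $A_1e_l$ can be this close to only one basis vector. Call it $\rho(l)$.

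If some $k$ were outside the range of $\rho$, then $|T_{kkk}|\le(1.1\varepsilon)^3$. This contradicts $T_{kkk}\ge(1-\varepsilon)\omega$. So $\rho$ is a permutation. ∎

**Lemma 2.** *Fix a candidate as in Lemma 1, with $d+d_0\le\omega/20$. For every measurable $h$ with $|h|\le1$ and every $k$,*
$$
\Big|\mathbb E\hat E_{i,k}(h)-\mathbb E_P\big[h(X,k)1\{\rho(Y)=k\}\big]\Big|\le8(\varepsilon^2+d_0),\qquad
\big\|\hat E_{i,k}(h)-\mathbb E\hat E_{i,k}(h)\big\|_q\le7d .
$$

*Proof.* Relabel so that $\rho$ is the identity. Fix $k$, and abbreviate $w=w_k$, $h=h(\cdot,k)$ and $u=1.1\varepsilon$. Then $u\le0.0275$, $u^2\le0.0016\,w$ and $u^3\le0.07\,\varepsilon^2w$.

*Bias under $P^\circ$.* Let $T_k$ and $\mu_k^j$ be the quantities of Section 2.3 under $P^\circ$. Put $a_j=A_j[k,k]$ and $x=\pi_ka_1a_2a_3$. By conditional independence and Lemma 1,
$$
|T_k-x|\le u^3,\qquad \big\|\mu_k^j-(x/a_j)P_k^j\big\|\le u^2 .
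$$
The second bound holds because a cluster $l\ne k$ enters $\mu_k^j$ with weight $\pi_l$ times two off-diagonal entries.

Since $|T_k-w|\le\varepsilon w$, the ratio $y=x/w$ satisfies $|y-1|\le1.01\varepsilon$. It follows that $x/a_j+u^2\le1.06\,w$, and hence $\|\mu_k^j\|\le1.06\,w$. Also $\kappa:=(3w-2T_k)/w^3$ satisfies $|\kappa|\le1.05/w^2$. Because $\prod_j(x/a_j)=\pi_kx^2$, telescoping gives
$$
\Big\|\kappa\bigotimes_j\mu_k^j-\kappa x^2\,\pi_k\bigotimes_jP_k^j\Big\|\le1.05\cdot3\cdot1.06^2\,u^2\le4.3\,\varepsilon^2 .
$$
Moreover,
$$
\kappa x^2=1-(y-1)^2(2y+1)-2y^2(T_k-x)/w,
$$
so $|\kappa x^2-1|\le3.3\,\varepsilon^2$. Thus $\kappa\langle h,\bigotimes_j\mu_k^j\rangle$ is within $8\varepsilon^2$ of $\mathbb E_{P^\circ}[h(X)1\{Y=k\}]$.

*Passing to $P$.* Let $\bar\kappa$ and $\bar\mu^j$ be the same quantities under $P$. The four groups are independent, so $\mathbb E\hat E_{i,k}(h)=\bar\kappa\langle h,\bigotimes_j\bar\mu^j\rangle$. We have $\|\bar\mu^j-\mu_k^j\|\le d_0$ and $|\bar\kappa-\kappa|\le2d_0/w^3$.

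Let $\psi(z)=(1.05+2z)(1.06+z)^3$, whose derivative is at most $7$ on $[0,1/20]$. Expanding the product shows that it changes by at most $w\{\psi(d_0/w)-\psi(0)\}\le7d_0$. The target changes by at most $2\delta\le d_0$. This proves the first claim.

*Fluctuation.* For independent centered variables and $q\ge2$, Rio (2009, Theorem 2.1) gives
$$
\Big\|\sum_i\xi_i\Big\|_q^2\le(q-1)\sum_i\|\xi_i\|_q^2 .
$$
Hence $\|\hat T_k-\mathbb E\hat T_k\|_q\le d$. Applying the inequality conditionally, any bounded random function $F$ independent of the group defining $\hat\mu_k^j$ satisfies
$$
\|\langle F,\hat\mu_k^j-\bar\mu^j\rangle\|_q\le2B^2\sqrt{q/N}\,\sup_x\|F(x)\|_q\le d\,\sup_x\|F(x)\|_q .
$$
Write each of the four factors of $\hat E_{i,k}(h)$ as its mean plus a centered part, and expand. Apply the last display to one view at a time. In each term, a centered measure contributes at most $d$, and a mean measure at most $1.06\,w+d_0$. The scalar factor is independent of the rest. It contributes at most $2d/w^3$ if centered, and at most $1.05/w^2+2d_0/w^3$ otherwise. The terms with at least one centered factor therefore have total $L^q$ norm at most
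$$
w\{\psi((d_0+d)/w)-\psi(d_0/w)\}\le7d .\qquad∎
$$

*Proof of Theorem 1.* If $n<4/\alpha$ or $N=0$, part (a) is trivial, so assume otherwise.

**Step 1: two good events.** The array $f_1\otimes f_2\otimes f_3$ has nonnegative entries summing to one. By Cauchy–Schwarz, $\mathbb E\|\hat S-\mathbb E\hat S\|_1\le L^{3/2}/\sqrt{n_1}$. Changing one observation changes this norm by at most $2/n_1$. Also $\|\mathbb E\hat S-S^\circ\|_1\le2\delta$. McDiarmid's inequality thus gives
$$
\|\hat S-S^\circ\|_1\le r \tag{5}
$$
with probability at least $1-1/n$. On this event, $\|T-D_w\|_1\le\varepsilon\omega$ for all candidates simultaneously.

Condition on the first $n_1$ points. Suppose that (5) holds and that the chosen candidate passes the check, so that both lemmas apply. Write $\bar E(h)$ for the conditional mean of $\hat E_i(h)$. Summing Lemma 2 over $k$, for $|h|\le1$,
$$
|\bar E(h)-\mathbb E_Ph(X,\rho(Y))|\le b,\qquad\|\hat E_i(h)-\bar E(h)\|_q\le v. \tag{6}
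$$
The check also implies $b\le1/2$.

For integer $t$, the variable $\hat E_{0,k}(h_{t,\sigma})$ depends on $(t,k,\sigma(k))$ only. There are $K^2(n+1)$ such triples. By Markov's inequality, each variable deviates from its mean by more than $21d$ with probability at most $e^{-q}\le(Kn)^{-3}$. So with probability at least $1-1/n$ none of them does. By linear interpolation this extends to real $t$, and then
$$
|\hat E_0(h_{t,\sigma})-\bar E(h_{t,\sigma})|\le3v\qquad\text{for all }t,\sigma. \tag{7}
$$
Let $\mathcal E$ be the event that (5) holds and, if the check is passed, none of these deviations occurs. Then $\mathbb P(\mathcal E)\ge1-2/n$. Set $\tilde\sigma=\hat\sigma\circ\rho$ when both are defined, and let $\tilde\sigma$ be the identity otherwise.

**Step 2: the recursion.** Condition also on batch $0$. Suppose that $\mathcal E$ holds and the algorithm has not stopped. By continuity in $t$, we have $\hat E_0(h_{t_\pm,\hat\sigma})=\pm\Gamma$. Write $\bar E(h^{(z)})=m_0+m_1z$. By (7),
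$$
|m_0|\le3v,\qquad|m_1-\Gamma|\le3v .
$$
By (6), $m_1\le\frac12+b\le1$. The solution $z^*=(\beta-m_0)/m_1$ of $\bar E(h^{(z)})=\beta$ satisfies
$$
|z^*|\le\frac{\beta+3v}{10\beta+37v}\le0.1 .
$$

We have $\hat E_i(h^{(z)})=m_0+m_1z+\xi_i+z\xi_i'$. Here $\xi_i$ and $\xi_i'$ are centered and independent of earlier batches, and each has $L^q$ norm at most $v$ by (6). The recursion becomes
$$
z_i-z^*=\Big(1-\frac{m_1}\Gamma\Big)(z_{i-1}-z^*)-\frac{\xi_i+z_{i-1}\xi_i'}{\Gamma},\qquad\Big|1-\frac{m_1}\Gamma\Big|\le\frac3{40}.
$$
Taking expectations gives $|\mathbb Ez_J-z^*|\le0.1\,(3/40)^J\le1/n$.

Taking norms, $x_i=\|z_i-z^*\|_q$ satisfies
$$
x_i\le\tfrac3{40}x_{i-1}+\tfrac1{40}(1.1+x_{i-1}).
$$
Since $x_0\le0.1$, induction gives $x_J\le0.1$. The effect of clipping is therefore
$$
\mathbb E|\hat z-z_J|\le\mathbb E(|z_J-z^*|-0.9)_+\le\frac{0.1^q}{0.9^{q-1}}\le\frac1n .
$$
It follows that $|m_0+m_1\mathbb E\hat z-\beta|\le2/n$. Combining this with (6) and $\beta=b+6/n$, the conditional coverage satisfies
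$$
\frac4n\ \le\ \mathbb E\,\hat c\big(X_{n+1},\tilde\sigma(Y_{n+1})\big)-(1-\alpha)\ \le\ 2b+\frac8n. \tag{8}
$$

**Step 3: part (a).** If the algorithm stops, its coverage is $1\ge1-\alpha+4/n$. So the conditional coverage is at least $1-\alpha+4/n$ everywhere on $\mathcal E$. The unconditional coverage is at least
$$
(1-2/n)(1-\alpha+4/n)\ge1-\alpha .
$$
Maximizing over permutations can only increase it, which gives (1).

**Step 4: part (b).** Definition 2 forces $\lambda\le1$. For $C$ large, the hypothesis on $e_n$ therefore implies $n\ge4/\alpha$ and $N\ge n/(16(J+1))$.

Work on $\mathcal E$. The candidate formed by the left inverses of Definition 2 and $w=\pi$ has $T=D_\pi$. By (5), its value of $\varepsilon/\omega$ is at most $2r/(\lambda^3\eta^2)$. The chosen candidate thus satisfies
$$
\frac\varepsilon\omega\le\frac{4r}{\lambda^3\eta^2},\qquad B^3\le\frac{\varepsilon\omega}r\le\frac{4\omega^2}{\lambda^3\eta^2}.
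$$
We have $r\lesssim\sqrt{\log n/n}+\delta$ and $q/N\lesssim\log^2n/n$, with constants depending only on $K,L,\eta$. For $C$ large, the check is consequently passed, $2\Gamma\le e_n$, and
$$
b\lesssim\frac{\log n}{\lambda^6n}+\frac\delta{\lambda^3}.
$$

By (6) and (7), $\hat E_0(h_{t,\sigma})$ is within $3v+b\le\Gamma$ of $\mathbb E_Pc_t(X,\sigma\rho(Y))-(1-\alpha)$. The latter equals $-(1-\alpha)\le-2\Gamma$ at $t=0$, and $\alpha\ge2\Gamma$ at $t=n$. Both thresholds therefore exist, and
$$
\operatorname{cov}_P(c_{t_+})\le1-\alpha+2\Gamma,\qquad \mathbb E_Pc_{t_-}(X,\tilde\sigma(Y))\ge1-\alpha-2\Gamma .
$$
Since $c_t$ increases with $t$, this proves the statement about $c_{t_\pm}$. It also shows that $t_+\le t^*$, which gives (4). The upper bound in (3) follows from (8) and $\mathbb P(\mathcal E^c)\le2/n$.

Under the final hypothesis of (b), $\tilde\sigma$ must be the distinguished permutation on $\mathcal E$. Every other permutation gives $\hat c$ coverage below $1-\alpha-e_n$. So $\tilde\sigma$ attains $\operatorname{cov}_P(\hat c)$ on $\mathcal E$, and the same bounds hold for $\mathbb E\operatorname{cov}_P(\hat c)$.

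**Step 5: part (c).** The bounds (6) and (7) hold for each summand $\hat E_{i,k}$, on the same event $\mathcal E$. For $k=\rho(l)$, Step 2 therefore gives (8) with its middle term replaced by
$$
P(Y=l)\,\Big\{\mathbb E\big[\hat c(X_{n+1},\tilde\sigma(l))\mid Y_{n+1}=l\big]-(1-\alpha)\Big\}.
$$
Dividing by $P(Y=l)\le1$ preserves the lower bound, and Step 3 applies. Under the hypotheses of (b), $P(Y=l)\ge\eta-\delta\ge\eta/2$ for $C$ large. After enlarging $C$, the thresholds exist for every $k$, and the upper bound follows as in Step 4. ∎

### A.2 Proof of Theorem 2

Constants in this proof depend only on $\alpha$. Let $\Delta_0=(1/2-\alpha)/2$. For $\pi\in[1-\alpha-\Delta_0,\,1-\alpha]$, put
$$
z_1=\sqrt{(1-\pi)/\pi},\qquad z_2=-\sqrt{\pi/(1-\pi)} .
$$
Let $P(Y=1)=\pi$. Given $Y$, let $X^1,X^2,X^3\in\{\pm1\}$ be independent with mean $2\lambda z_Y$. This is well defined for small $\lambda$. Let $f_j$ be the indicator vector of $X^j$. The entries in a row of $M_j$ differ by $\lambda(z_1-z_2)\ge2\lambda$, so the law is $(\lambda,\alpha)$-informative.

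Since $z_Y$ has mean $0$ and variance $1$, the mass function of $X$ is
$$
\frac18\Big[1+4\lambda^2(x_1x_2+x_1x_3+x_2x_3)+8\lambda^3\frac{1-2\pi}{\sqrt{\pi(1-\pi)}}\,x_1x_2x_3\Big]. \tag{9}
$$
Let $P_0$ correspond to $\pi=1-\alpha$, and $P_1$ to $\pi=1-\alpha-\Delta$, where $0<\Delta\le\Delta_0$. By (9), the likelihood ratio of their $X$-marginals is $1+\zeta(X)$, with $|\zeta|\le\zeta_0:=C_1\lambda^3\Delta$. For small $\lambda$, we have $\zeta_0\le\Delta/4$.

For small $\lambda$, both posteriors also satisfy $\gamma_1(x)\ge\frac12+\kappa$ everywhere, where $\gamma_k(x)$ is the conditional probability of label $k$ and $\kappa=\Delta_0/2$. For $|\theta-\frac12|\le\kappa$ and $a,a'\in[0,1]$, this implies
$$
\gamma_1a+\gamma_2a'\le\gamma_1+\theta(a+a'-1).
$$
Integrate, and optimize over $\theta$. For every rule $c$ and every law $Q$ with such a posterior,
$$
\operatorname{cov}_Q(c)\le Q(Y=1)+\tfrac12\big(\operatorname{size}_Q(c)-1\big)-\kappa\,\big|\operatorname{size}_Q(c)-1\big|. \tag{10}
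$$

Let $S=\operatorname{size}_{P_0}(\hat c)$ and $Z=(S-1)_+\in[0,1]$. Write $\mathbb E_0$ and $\mathbb E_1$ for expectations when the sample comes from $P_0$ and $P_1$. Validity at $P_0$ and (10) give
$$
\mathbb E_0(S-1)\ge2\kappa\,\mathbb E_0Z .
$$
It remains to bound $\mathbb E_0Z$ from below.

*The sampling term.* Since $\operatorname{size}_{P_1}(\hat c)\le S+2\zeta_0$, validity at $P_1$ and (10) give $\mathbb E_1Z\ge2(\Delta-\zeta_0)\ge\Delta$. Let $m=2+\log(1/\Delta)$. Hoeffding's lemma gives $\mathbb E_0(1+\zeta)^m\le e^{m^2\zeta_0^2/2}$. By Hölder's inequality,
$$
\Delta\le\mathbb E_1Z\le(\mathbb E_0Z)^{1-1/m}\,e^{nm\zeta_0^2/2}.
$$
Choose $\Delta=c_1\min\{1,\lambda^{-3}(n\log n)^{-1/2}\}$. Then $m\le2+\log(n/c_1)$, so $nm\zeta_0^2\le1$ for small $c_1$. Since $\Delta^{1/(m-1)}\ge e^{-1}$, we obtain $\mathbb E_0Z\ge e^{-2}\Delta$.

*The tolerance term.* For $\delta>0$, choose $\Delta=c_1\min\{1,\delta/\lambda^3\}$, so that $\zeta_0\le\delta$. Let $Q$ have the $X$-marginal of $P_0$ and the posterior of $P_1$. Then $Q\in\mathcal P_3(\delta)$ and $Q(Y=1)\le1-\alpha-\Delta+\zeta_0$. The sample has the same law under $Q$ as under $P_0$. Validity at $Q$ and (10) give $\mathbb E_0Z\ge\Delta$.

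The larger of these two bounds proves the first claim. With two views, the last term in (9) disappears, and the law of $X$ does not depend on $\pi$. Taking $\Delta=\Delta_0$ then gives $\mathbb E_0Z\ge\Delta_0$ for every $n$. ∎

### A.3 Proof of Theorem 3

Let $\mathcal F=\{Q\in\mathcal P:Q_X=P_X\}$. The sample has the same law under every $Q\in\mathcal F$. The output of a valid procedure is therefore a feasible random rule in the definition of $V_\alpha(P)$. This proves the lower bound.

*Construction.* Let $\mathcal D$ be the countable family of rules whose $K$ coordinates are polynomials with rational coefficients, clipped to $[0,1]$. These rules are continuous. For every law of $X$, they are dense in $L^1$ among all rules. Enumerate as $\Lambda_1,\Lambda_2,\dots$ the finitely supported distributions on $\mathcal D$ with rational weights. Define the coverage and size of $\Lambda_i$ by averaging.

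Let $\hat F$ be the empirical distribution function, and put
$$
\hat{\mathcal P}=\Big\{Q\in\mathcal P:\sup_x|F_{Q_X}(x)-\hat F(x)|\le a_n\Big\},\qquad a_n^2=\frac{32\log\{8n(n+1)^p\}}{n}.
$$
The Vapnik–Chervonenkis inequality (Devroye et al., 1996, Theorem 12.5) gives
$$
\mathbb P(P\notin\hat{\mathcal P})\le8(n+1)^pe^{-na_n^2/32}=1/n .
$$
Among $\Lambda_1,\dots,\Lambda_n$, retain those with $\inf_{Q\in\hat{\mathcal P}}\operatorname{cov}_Q(\Lambda_i)\ge1-\alpha+1/n$. Choose the retained one with the smallest empirical size, and draw $\hat c$ from it. Return the full set if $n<1/\alpha$, if $\hat{\mathcal P}$ is empty, or if nothing is retained. The infima are universally measurable because $\mathcal P$ is a closed subset of a Polish space.

*Validity.* For $n\ge1/\alpha$, the expected coverage is at least $(1-1/n)(1-\alpha+1/n)\ge1-\alpha$.

*Size.* Fix $\tau>0$, and take a feasible random rule with size below $V_\alpha(P)+\tau$. Replace it by the full set with a small probability. Its coverage then exceeds $1-\alpha$ by a fixed margin, uniformly over $\mathcal F$.

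For $Q\in\mathcal F$, both the coverage and the size of two rules $c,c'$ differ by at most $\int\sum_k|c-c'|\,dP_X$. Replace each realization of the rule by the first sufficiently close member of $\mathcal D$. Then truncate the resulting distribution and round its weights. This produces some $\Lambda=\Lambda_i$ and some $\tau'>0$ with
$$
\operatorname{size}_P(\Lambda)\le V_\alpha(P)+2\tau,\qquad\inf_{Q\in\mathcal F}\operatorname{cov}_Q(\Lambda)\ge1-\alpha+2\tau' .
$$

We claim that $\operatorname{cov}_Q(\Lambda)\ge1-\alpha+\tau'$ for all $Q\in\mathcal P$ with $\sup_x|F_{Q_X}-F_{P_X}|$ small enough. Otherwise there is a sequence of counterexamples whose $X$-marginals converge weakly to $P_X$. The sequence is tight because $[K]$ is finite. A subsequential limit lies in $\mathcal P$ by closedness, and hence in $\mathcal F$. But $Q\mapsto\operatorname{cov}_Q(\Lambda)$ is weakly continuous, which gives a contradiction.

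On the event $P\in\hat{\mathcal P}$, every member of $\hat{\mathcal P}$ is within $2a_n\to0$ of $P$ in this distance. So $\Lambda$ is retained with probability tending to one. By Hoeffding's inequality, with probability at least $1-2/n$, all $n$ empirical sizes are within $K\sqrt{\log n/n}$ of their means. Hence $\limsup_n\mathbb E\operatorname{size}_P(\hat c)\le V_\alpha(P)+2\tau$, and $\tau$ is arbitrary.

*Identified laws.* Coverage is invariant under relabeling, so every rule feasible for $O_\alpha(P)$ is feasible for $V_\alpha(P)$. Conversely, take a feasible random rule, permute each realization by its best alignment, and average. The result has the same expected size and is feasible for $O_\alpha(P)$. ∎

### A.4 Proof of Proposition 1

Let $Q\in\mathcal P$ satisfy $Q_X=P_X$. The projection $Z=\mu^\top\Sigma^{-1}X/a$ has density
$$
m(z)=\tfrac12\varphi(a)\,e^{-z^2/2}\big(e^{az}+e^{-az}\big),
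$$
where $\varphi$ is the standard normal density. Under $Q$, it splits as $m=m_1+m_2$ almost everywhere, with log-concave sub-densities $m_1,m_2$. Take upper semicontinuous versions. Then $m_i\le m\le m_1+m_2$ everywhere. Label the clusters so that $m_2(1)\ge m(1)/2$.

Let $u=(\log a)/a\le1/e$. We have
$$
m(u)\le\tfrac12\varphi(a)\,e^{au}(1+a^{-2}),\qquad m(1)\ge\tfrac12\varphi(a)\,e^{a-1/2}.
$$
Consequently
$$
\frac1{1-u}\log\frac{m(1)}{2m(u)}\ \ge\ a-\frac{1/2+\log4}{1-u}\ \ge\ a-3 .
$$
Apply log-concavity of $m_2$ at the points $z\le u<1$, using $m_2(u)\le m(u)$ and $m_2(1)\ge m(1)/2$. This gives
$$
m_2(z)\le m(u)\,e^{-(a-3)(u-z)}\qquad(z\le u).
$$
In particular, $m_2(-1)\le m(u)<m(1)/2=m(-1)/2$. So $m_1(-1)\ge m(-1)/2$, and the mirror-image bound holds for $m_1$.

Under $Q$, the rule that reports one label according to the sign of $Z$ therefore has error at most
$$
\int_{-\infty}^0m_2+\int_0^\infty m_1\ \le\ \frac{2m(u)e^{-(a-3)u}}{a-3}\ \le\ \frac{\varphi(a)(1+a^{-2})e^{3u}}{a-3}.
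$$
Since $\Phi(-a)\ge a\varphi(a)/(1+a^2)$, this is at most $(1+C\log a/a)\,\Phi(-a)$ for $a\ge4$. The rule has size one and does not depend on $Q$, so $V_\alpha(P)\le1$. ∎
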